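\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Representation by Cauchy transforms]{On the representation of bounded holomorphic functions by Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


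\begin{abstract}
We determine the compact sets $E \subseteq \C$ such that every bounded holomorphic function off $E$ vanishing at infinity is the Cauchy transform of a measure on $E$. This happens exactly when the boundaries of the complementary components are covered by a set of finite length and a set of zero analytic capacity. For every other set, the Cauchy transforms are not uniformly dense, and some linear extremal problem has no solution among them. We also determine the finitely connected domains whose Ahlfors function is the Cauchy transform of a measure on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $E \subseteq \C$ be a nonempty compact set. Denote by $H^\infty_0$ the space of bounded holomorphic functions on $\C_\infty \setminus E$ that vanish at $\infty$, where $\C_\infty$ is the Riemann sphere. The \textit{analytic capacity} of $E$, introduced by Ahlfors \cite{AHL}, is
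$$\gamma(E):=\sup\{|f'(\infty)| : f \in H^\infty_0,\ \|f\|_\infty \leq 1\},$$
where $f'(\infty):=\lim_{z\to\infty}zf(z)$. It vanishes exactly when $E$ is removable for bounded holomorphic functions. The capacity of a Borel set is the supremum of the capacities of its compact subsets. If $\gamma(E)>0$, just one function in the unit ball of $H^\infty_0$ has $f'(\infty)=\gamma(E)$ and vanishes on the bounded components of $\C\setminus E$. This is the \textit{Ahlfors function} for $E$.

The basic way of producing holomorphic functions off $E$ is to take
$$\Cau_\mu(z):=\int \frac{d\mu(\xi)}{\xi-z}.$$
We say that $f$ \textit{is a Cauchy transform} if $f=\Cau_\mu$ on $\C_\infty\setminus E$ for some complex Borel measure $\mu$ supported on $E$. Allowing only Cauchy transforms in the definition of $\gamma$ gives the \textit{Cauchy capacity} $\gamma_c$, and allowing only those of positive measures gives $\gamma_+$. Tolsa's solution of Painlev\'e's problem \cite{TOL2} shows that the three capacities are comparable. Thus $H^\infty_0$ contains nonzero Cauchy transforms whenever it is nontrivial. We are concerned with an older problem, that of finding the range of validity of Cauchy's integral formula.

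\begin{question}\label{q}
For which compact sets $E$ is every function in $H^\infty_0$ a Cauchy transform? For which is the Ahlfors function a Cauchy transform?
\end{question}

The classical sufficient condition is that $E$ have \textit{finite Painlev\'e length}, that is, that $E$ can be surrounded inside each of its neighborhoods by a cycle whose length is bounded independently of the neighborhood.

\begin{theorem}[Havinson \cite{HAV}]\label{thmHav}
If $E$ has finite Painlev\'e length, then every function in $H^\infty_0$ is a Cauchy transform.
\end{theorem}

In the other direction, Samokhin \cite{SAM} showed that a direct extension of Cauchy's formula to a domain requires its boundary to have finite length in a generalized sense. He also constructed a simply connected domain on which the extremal functions for a wide class of functionals, the Ahlfors function included, are not Cauchy transforms. Younsi \cite{YOU} found simpler examples which moreover satisfy $\gamma=\gamma_c$, and deduced that the supremum defining $\gamma_c$ need not be attained. We also mention Havin's criterion \cite{HAVIN} for the representability of a single function, which is stated in terms of duality, and the work of Pietz \cite{PIE} on characteristic functions.

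Our first result answers the first part of Question \ref{q} for all compact sets. Let $\Omega_0,\Omega_1,\dots$ be the components of $\C_\infty\setminus E$, with $\infty\in\Omega_0$, and put
$$B:=\bigcup_j \partial\Omega_j .$$
If the complement of $E$ is connected, then $B=\partial E$. Writing $\Hm$ for one-dimensional Hausdorff measure, we define the \textit{essential length} of $E$ by
$$\ell(E):=\inf\{\Hm(\Gamma) : \Gamma\subseteq B \text{ Borel},\ \gamma(B\setminus\Gamma)=0\}.$$

\begin{theorem}\label{thmA}
For a compact set $E\subseteq\C$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item every function in $H^\infty_0$ is a Cauchy transform;
\item every function in $H^\infty_0$ is a uniform limit on $\C\setminus E$ of Cauchy transforms;
\item for every $g\in L^1(\C\setminus E)$, the supremum of $|\int fg\,dA|$ over the unit ball of $H^\infty_0$ is attained by a Cauchy transform;
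\item $B$ is the union of a Borel set of finite length and a Borel set of zero analytic capacity, that is, $\ell(E)<\infty$.
\end{enumerate}
In this case there is a rectifiable set $\Gamma\subseteq B$ of finite length such that each $f\in H^\infty_0$ has the form
\begin{equation}\label{formula}
f(z)=\int_\Gamma\frac{w(\xi)}{\xi-z}\,d\Hm(\xi),\qquad |w|\leq C\|f\|_\infty .
\end{equation}
Moreover, the least $M$ such that each $f\in H^\infty_0$ is represented by a measure of norm at most $M\|f\|_\infty$ satisfies $C^{-1}\ell(E)\leq M\leq C\ell(E)$. Here $C$ is an absolute constant.
\end{theorem}

As far as we know, no necessary and sufficient condition of this kind was available. The removable part in (iv) may have infinite length, and the converse of Theorem \ref{thmHav} is false; see the end of Section \ref{secA}. The equivalence of (iii) and (iv) says that extremal problems without a representable solution, as in Samokhin's example, exist on every set of infinite essential length.

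\begin{corollary}\label{corA}
\begin{enumerate}[\rm(a)]
\item If $E$ is purely unrectifiable and $\gamma(E)>0$, then {\rm (i)--(iii)} all fail.
\item If $\C_\infty\setminus E$ is a finitely connected domain, then {\rm (i)--(iii)} hold if and only if $\Hm(\partial E)<\infty$.
\end{enumerate}
\end{corollary}

Our second result answers the second part of Question \ref{q} for the boundaries of finitely connected domains. For a nondegenerate continuum $K$, let $\omega_K$ be its harmonic measure at $\infty$, and let $d_K(\zeta,\zeta')\in[0,\infty]$ be the infimum of the lengths of the paths in $K$ from $\zeta$ to $\zeta'$. The function $d_K$ is lower semicontinuous. We call
$$\rho(K):=\iint d_K(\zeta,\zeta')\,d\omega_K(\zeta)\,d\omega_K(\zeta')$$
the \textit{mean inner distance} of $K$.

\begin{theorem}\label{thmB}
Let $\Omega\ni\infty$ be a domain whose complement consists of disjoint nondegenerate continua $K_1,\dots,K_m$. Let $E:=\partial\Omega$, and let $D_1,D_2,\dots$ be the bounded components of $\C\setminus E$, if there are any. Then the Ahlfors function for $E$ is a Cauchy transform if and only if
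\begin{equation}\label{crit}
\sum_{j=1}^m\rho(K_j)+\Hm\Big(\bigcup_i\partial D_i\Big)<\infty .
\end{equation}
For $m=1$, the least norm of a representing measure is comparable to the left side of \eqref{crit}, with absolute constants.
\end{theorem}

In particular, if $E$ is a nowhere dense nondegenerate continuum with connected complement, then $\gamma(E)$ is attained by a measure if and only if $\rho(E)<\infty$.

Section \ref{secC} bounds the essential length in terms of measures of finite curvature. Section \ref{secL} contains the main estimate, which attaches to each such measure a sequence of functionals that are large on $H^\infty_0$ and bounded on Cauchy transforms. Theorem \ref{thmA} is proved in Section \ref{secA} and Theorem \ref{thmB} in Section \ref{secB}. Unless otherwise stated, $c$ and $C$ denote positive absolute constants.

\section{Essential length and curvature}\label{secC}

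Let $c(x,y,z)$ be the reciprocal of the radius of the circle through $x,y,z$, with $c(x,y,z)=0$ if the points are collinear or not distinct. Note that $c(x,y,z)\leq 2/\diam\{x,y,z\}$. Following Melnikov \cite{MEL}, the \textit{curvature} of a positive measure $\sigma$ is
$$c^2(\sigma):=\iiint c(x,y,z)^2\,d\sigma(x)\,d\sigma(y)\,d\sigma(z).$$
We shall use the following results. An account of them can be found in \cite{TOL3}.

\begin{theorem}[Tolsa \cite{TOL2}]\label{tolsa}
Let $K\subseteq\C$ be compact.
\begin{enumerate}[\rm(a)]
\item $\gamma(K)\leq C\gamma_+(K)$.
\item If $\gamma(K)>0$, then $K$ supports a nonzero positive measure $\sigma$ with $c^2(\sigma)<\infty$ and $\sigma(\D(z,r))\leq r$ for all $z$ and $r$.
\item If $K=A_1\cup A_2$ with $A_1,A_2$ Borel, then $\gamma(K)\leq C(\gamma(A_1)+\gamma(A_2))$.
\end{enumerate}
\end{theorem}

The next statement combines the $T(1)$ theorem for the Cauchy transform with the weak type estimate that follows from $L^2$ boundedness.

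\begin{theorem}[Tolsa \cite{TOL1}, Nazarov--Treil--Volberg \cite{NTV1,NTV2}]\label{weak}
Let $\sigma$ be a positive measure of compact support such that $\sigma(\D(z,r))\leq 4r$ for all $z$ and $r$, and $c^2(\sigma|_A)\leq\sigma(A)$ for all Borel sets $A$. If $\nu$ is a complex measure whose support is disjoint from $\supp\sigma$, then
$$\sigma(\{|\Cau_\nu|>t\})\leq C\|\nu\|/t\qquad(t>0).$$
\end{theorem}

\begin{theorem}[L\'eger \cite{LEG}]\label{leger}
A compact set $K$ with $\Hm(K)<\infty$ and $c^2(\Hm|_K)<\infty$ is rectifiable.
\end{theorem}

We also use the elementary facts that $\gamma(K)\leq\Hm(K)$, and that $\gamma(K)\geq\diam(K)/4$ when $K$ is a continuum \cite{GAR}.

\begin{definition}
A finite positive measure $\sigma$ is \textit{admissible} if $\sigma(\C\setminus B)=0$, $c^2(\sigma)<\infty$, and
$$\Theta_\sigma(x):=\limsup_{r\to0}\frac{\sigma(\D(x,r))}{r}\leq 1\qquad\text{for $\sigma$-almost every }x.$$
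We write $s(E)$ for the supremum of the masses of the admissible measures.
\end{definition}

An admissible measure has no atoms, and its restriction to a Borel set is admissible. The curvature is only required to be finite, so there is no normalization at large scales.

\begin{lemma}\label{structure}
If $s(E)<\infty$, then there is a rectifiable Borel set $\Gamma\subseteq B$ with $\Hm(\Gamma)\leq 2s(E)$ and $\gamma(B\setminus\Gamma)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of compact sets $K\subseteq B$ with $\Hm(K)<\infty$ and $c^2(\Hm|_K)<\infty$. For $K\in\mathcal K$, the measure $\frac12\Hm|_K$ is admissible by the upper density theorem \cite[Theorem 6.2]{MAT}, so $\Hm(K)\leq2s(E)$.

Compact subsets of members of $\mathcal K$ are in $\mathcal K$. So are finite unions of disjoint members, because $c(x,y,z)$ is bounded on the triples that meet two of them. By inner regularity, every countable union of members of $\mathcal K$ therefore has length at most $2s(E)$. Choose such a union $\Gamma$ of largest length. It is rectifiable by Theorem \ref{leger}.

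Suppose that $\gamma(B\setminus\Gamma)>0$. Then some compact subset of $B\setminus\Gamma$ supports a measure $\sigma$ as in Theorem \ref{tolsa}(b). Let $Z:=\{\Theta_\sigma=0\}$. The measure $t\sigma|_Z$ is admissible for every $t>0$, so $\sigma(Z)=0$. Hence $A:=\{\Theta_\sigma>\tau\}$ has positive measure for some $\tau>0$. On Borel subsets of $A$ we have
$$c\,\sigma\leq\Hm\leq C\tau^{-1}\sigma ,$$
by the growth condition and \cite[Theorem 6.9]{MAT}. Thus a compact subset of $A$ of positive $\sigma$-measure belongs to $\mathcal K$, has positive length and is disjoint from $\Gamma$. This contradicts the choice of $\Gamma$.
\end{proof}

\section{A lower bound for contour integrals}\label{secL}

Let $p$ be holomorphic on an open set $U\supseteq E$. For $f\in H^\infty_0$, put
$$\Lambda_p(f):=-\frac1{2\pi i}\oint f(z)p(z)\,dz=\frac1\pi\int fp\,\dbar\chi\,dA .$$
The first integral is over a cycle in $U\setminus E$ of index one on $E$ and index zero off $U$. In the second, $\chi\in C_c^\infty(U)$ equals one near $E$. By Cauchy's formula,
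\begin{equation}\label{pair}
\Lambda_p(\Cau_\mu)=\int p\,d\mu
\end{equation}
whenever $\mu$ is supported on $E$ and $\Cau_\mu\in H^\infty_0$. We denote by $\|\Lambda_p\|$ the norm of $\Lambda_p$ on $H^\infty_0$.

\begin{theorem}\label{key}
Let $\sigma\neq0$ be admissible. Then there are functions $p_n$, each holomorphic near $E$ with $|p_n|\leq1$ on $E$, such that:
\begin{enumerate}[\rm(a)]
\item $\liminf_{n\to\infty}\|\Lambda_{p_n}\|\geq c\|\sigma\|$;
\item if $V\supseteq\supp\sigma$ is open, then $\Lambda_{p_n}(f)\to0$ uniformly over all $f\in H^\infty_0$ that agree on $V\setminus E$ with a function holomorphic and bounded by one on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\sigma$-almost every $x$, the integral $\iint c(x,y,z)^2d\sigma(y)d\sigma(z)$ is finite. By dominated convergence and inner regularity, we can find $J$, $r_0>0$ and a compact set $K\subseteq\supp\sigma\cap(\partial\Omega_0\cup\dots\cup\partial\Omega_J)$ with $\sigma(K)\geq\|\sigma\|/2$ such that, for $x\in K$,
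\begin{equation}\label{local}
\sigma(\D(x,r))\leq2r\quad(r\leq r_0),\qquad \iint_{\D(x,r_0)^2}c(x,y,z)^2\,d\sigma(y)\,d\sigma(z)\leq1 .
\end{equation}
We replace $\sigma$ by $\sigma|_K$. Partition the plane into half-open squares $S$ of side $r_0/2$. By \eqref{local}, each measure $\sigma|_S$ satisfies the hypotheses of Theorem \ref{weak}.

\medskip
\noindent\textit{Step 1: construction of $p_n$.} Let $\delta>0$ be small, and let $Q$ run over the squares of a grid of side $\delta$ that meet $K$. Pick $x_Q\in Q\cap K$, an index $j\leq J$ with $x_Q\in\partial\Omega_j$, and $a\in\Omega_j$ with $|a-x_Q|<\delta$. Follow a polygonal Jordan arc in $\Omega_j$ from $a$ until it first reaches distance $\delta$ from $a$. This gives an arc
$$\lambda_Q\subseteq\D(x_Q,2\delta)\setminus E,\qquad \diam\lambda_Q\geq\delta .$$
Let $\phi_Q$ be the conformal map of $\C_\infty\setminus\lambda_Q$ onto $\D$ with $\phi_Q(\infty)=0$ and $\phi_Q'(\infty)=\gamma(\lambda_Q)$. Schwarz's lemma gives $|\phi_Q(z)|\leq\min(1,2\delta/|z-x_Q|)$, so that $\sum_Q|\phi_Q|^3\leq C_0$ on $E$, with $C_0\geq1$ absolute.

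The function $w\mapsto\gamma(\lambda_Q)/(\phi_Q^{-1}(w)-a)$ is a normalized univalent function on $\D$. By Koebe's growth theorem, for $z\in Q\cap K$,
$$\frac{|\phi_Q(z)|}{(1-|\phi_Q(z)|)^2}\geq\frac{\gamma(\lambda_Q)}{|z-a|}\geq\frac1{16},$$
and hence $|\phi_Q(z)|\geq1/20$.

Choose independent random signs $\epsilon_Q$ and set $p:=C_0^{-1}\sum_Q\epsilon_Q\phi_Q^3$. Then $|p|\leq1$ on $E$, and the expectation of $\int|p|^2d\sigma$ is at least $2c_0\|\sigma\|$, where $2c_0:=20^{-6}C_0^{-2}$. It follows that $\int|p|^2d\sigma\geq c_0\|\sigma\|$ with probability at least $c_0$. On the other hand, if $v$ is bounded, then
$$\mathbb E\,\Big|\int pv\,d\sigma\Big|^2\leq \frac{\|v\|_\infty^2}{C_0^2}\sum_Q\Big(\int|\phi_Q|^3d\sigma\Big)^2\leq\|v\|_\infty^2\|\sigma\|\max_Q\int|\phi_Q|^3d\sigma .$$
The last maximum is at most $2\delta^{1/2}+8\delta^{3/2}\|\sigma\|$, as one sees by splitting the integral at distance $\delta^{1/2}$ from $x_Q$. Apply Chebyshev's inequality to the first $n$ terms of a sequence of bounded functions $v$ dense in $L^2(\sigma)$. We obtain $\delta_n\to0$ and choices of signs such that the resulting functions $p_n$ satisfy
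\begin{equation}\label{osc}
\int|p_n|^2d\sigma\geq c_0\|\sigma\|,\qquad p_n\to0\ \text{ weakly in }L^2(\sigma).
\end{equation}

\medskip
\noindent\textit{Step 2: proof of {\rm(b)}.} The function $f\phi_Q^3$ is holomorphic off $E\cup\lambda_Q$ and is $O(z^{-4})$ at infinity. Therefore $2\pi i\,\Lambda_{\phi_Q^3}(f)$ is its integral over a curve closely surrounding $\lambda_Q$. Suppose that $f$ agrees on $V\setminus E$ with a function $h$ holomorphic and bounded by one on $V$. For small $\delta$, we may replace $f$ by $h$ and move the curve to the circle $|z-x_Q|=3\delta$. Since $\phi_Q^3=O(z^{-3})$, we may also subtract from $h$ its Taylor polynomial of degree one at $x_Q$. The integral is thus $O(\delta^3)$. There are $O(\delta^{-2})$ squares $Q$, so $\Lambda_{p_n}(f)=O(\delta_n)$, with a constant depending only on $K$ and $V$.

\medskip
\noindent\textit{Step 3: duality.} This step is in the spirit of Davie and {\O}ksendal \cite{DO}. We claim that if $\|\Lambda_{p_n}\|<M$, then there is a finitely supported measure $\nu_n$ on $\C\setminus E$ such that
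\begin{equation}\label{dual}
\|\nu_n\|+\|p_n-\Cau_{\nu_n}\|_{L^1(\sigma)}<M .
\end{equation}
Let $(L_k)$ be an increasing sequence of compact sets with union $\C\setminus E$, and let
$$W_k:=\{w\in L^\infty(\sigma): |w|\leq1,\ |\Cau_{w\sigma}|\leq1\text{ on }L_k\}.$$
These sets are weak-star compact and decrease with $k$. If $w$ lies in all of them, then $\Cau_{w\sigma}$ is in the unit ball of $H^\infty_0$, so $|\int p_nw\,d\sigma|<M$ by \eqref{pair}. By compactness, this strict inequality holds on all of $W_k$ for some $k$.

Define a seminorm on $L^1(\sigma)$ by $N(u):=\inf(\|\nu\|+\|u-\Cau_\nu\|_{L^1(\sigma)})$, where $\nu$ runs over the finitely supported measures on $L_k$. By the Hahn--Banach theorem, some linear functional dominated by $N$ takes the value $N(p_n)$ at $p_n$. We have $N(u)\leq\|u\|_{L^1(\sigma)}$, and $N(\Cau_\nu)\leq1$ if $\nu$ is a unit point mass on $L_k$. Hence this functional is integration against $w\sigma$ for some $w\in W_k$. Therefore $N(p_n)<M$, which is \eqref{dual}.

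\medskip
\noindent\textit{Step 4: proof of {\rm(a)}.} Suppose that $\|\Lambda_{p_n}\|<M$ along a subsequence, to which we restrict ourselves. We must show that $\|\sigma\|\leq CM$. On $K\cap S$, write $\Cau_{\nu_n}=a_n+b_n$, where $a_n$ is the transform of the restriction of $\nu_n$ to the concentric square $3S$. Put $t:=c_0/4$ and
$$X_n:=\{x\in K: |a_n(x)|>t\ \text{ or }\ |p_n(x)-\Cau_{\nu_n}(x)|>t\}.$$
By Theorem \ref{weak}, applied to each $\sigma|_S$, and by \eqref{dual},
$$\sigma(X_n)\leq\frac Ct\sum_S|\nu_n|(3S)+\frac Mt\leq CM .$$

On each set $K\cap S$, the functions $b_n$ are uniformly bounded and equicontinuous. The same holds for $b_n^*:=b_n/\max(1,|b_n|)$. So the $b_n^*$ form a relatively compact subset of $L^2(\sigma)$, and $\int\overline{p_n}\,b_n^*\,d\sigma\to0$ by \eqref{osc}. Since $|p_n|\leq1$, we have $|p_n-b_n^*|\leq|p_n-b_n|\leq2t$ off $X_n$, while $|p_n-b_n^*|\leq2$ on $X_n$. Consequently,
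$$c_0\|\sigma\|\leq\int|p_n|^2d\sigma\leq o(1)+2t\|\sigma\|+2\sigma(X_n)\leq o(1)+\frac{c_0}2\|\sigma\|+CM .$$
Letting $n\to\infty$ gives $\|\sigma\|\leq CM$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

We need Vitushkin's localization operator \cite{VIT}. For a bounded measurable function $F$ on $\C$ and $\chi\in C_c^\infty(\C)$, it is given by
$$T_\chi F(z):=\chi(z)F(z)+\frac1\pi\int\frac{F(\xi)\,\dbar\chi(\xi)}{\xi-z}\,dA(\xi).$$
It satisfies $\dbar T_\chi F=\chi\,\dbar F$ in the sense of distributions, and $(T_\chi F)'(\infty)=-\frac1\pi\int F\,\dbar\chi\,dA$. If $\chi$ is supported in a disk of radius $\delta$, then
\begin{equation}\label{vit}
\|T_\chi F\|_\infty\leq C\delta\|\nabla\chi\|_\infty\|F\|_\infty .
\end{equation}

\begin{lemma}\label{suff}
Let $\Gamma\subseteq B$ be a Borel set with $\Hm(\Gamma)<\infty$ and $\gamma(B\setminus\Gamma)=0$. Then every $f\in H^\infty_0$ has the form \eqref{formula}.
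\end{lemma}

\begin{proof}
Assume that $\|f\|_\infty\leq1$. Let $F_J$ equal $f$ on $\Omega_0\cup\dots\cup\Omega_J$ and zero elsewhere. This function is holomorphic off the compact set $B_J:=\partial\Omega_0\cup\dots\cup\partial\Omega_J$. If $\chi$ is supported in a closed disk $\Delta$ of radius $\delta$, then $T_\chi F_J$ is holomorphic off $B_J\cap\Delta$. By \eqref{vit} and Theorem \ref{tolsa}(c),
$$\Big|\int F_J\,\dbar\chi\,dA\Big|\leq C\delta\|\nabla\chi\|_\infty\,\gamma(B_J\cap\Delta)\leq C\delta\|\nabla\chi\|_\infty\,\Hm(\Gamma\cap\Delta).$$
By dominated convergence, the resulting bound also holds for the function $F$ that equals $f$ off $E$ and zero on $E$.

Let $(\chi_i)$ be a smooth partition of unity subordinate to disks of radius $\delta$ with bounded overlap, with $|\nabla\chi_i|\leq C/\delta$. Given $\varphi\in C_c^\infty(\C)$, apply the bound to each $\varphi\chi_i$ and add. This yields
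$$\Big|\int F\,\dbar\varphi\,dA\Big|\leq C\int_\Gamma\big(|\varphi|+\delta\|\nabla\varphi\|_\infty\big)\,d\Hm .$$
Letting $\delta\to0$, we find that $\dbar F=-\pi\mu$, where $\mu=w\,\Hm|_\Gamma$ and $|w|\leq C$. By Weyl's lemma, $F-\Cau_\mu$ agrees almost everywhere with an entire function. That function vanishes at infinity, so $f=\Cau_\mu$ off $E$.
\end{proof}

\begin{lemma}\label{hump}
If $s(E)=\infty$, then there are $g\in H^\infty_0$ and functions $q_k$, holomorphic near $E$ with $|q_k|\leq1$ on $E$, such that
$$\|\Lambda_{q_k}\|\to\infty\qquad\text{and}\qquad|\Lambda_{q_k}(g)|\geq\|\Lambda_{q_k}\|-C .$$
\end{lemma}

\begin{proof}
Since restrictions of admissible measures are admissible and $E$ is compact, there is a point of $E$ all of whose neighborhoods carry admissible measures of arbitrarily large mass. We take this point to be $0$. As these measures have no atoms, we can choose inductively annuli
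$$V_k:=\{r_k<|z|<R_k\},\qquad r_k>0,\quad R_{k+1}\leq r_k/8,$$
and admissible measures with compact support in $V_k$ and masses tending to infinity. Theorem \ref{key} provides functions $q_k$ with $|q_k|\leq1$ on $E$ and $\|\Lambda_{q_k}\|\to\infty$ such that
\begin{equation}\label{loc}
|\Lambda_{q_k}(f)|\leq\sup_{V_k}|h|
\end{equation}
whenever $f\in H^\infty_0$ agrees on $V_k\setminus E$ with a function $h$ holomorphic on $V_k$.

Choose $f_k$ in the unit ball of $H^\infty_0$ with $|\Lambda_{q_k}(f_k)|\geq\|\Lambda_{q_k}\|-1$, and extend it by zero to $E$. Fix $\chi\in C_c^\infty(\D(0,2))$ equal to one on $\overline\D$, and put
$$\chi_k(z):=\chi(z/R_k)-\chi(2z/r_k),\qquad g_k:=T_{\chi_k}f_k .$$
Then $g_k\in H^\infty_0$, and $|g_k|\leq C$ on $\C$ by \eqref{vit}, applied to each term of $\chi_k$. Also $g_k$ is holomorphic for $|z|<r_k/2$ and for $|z|>2R_k$. By Schwarz's lemma,
$$|g_k(z)|\leq C\min(1,R_k/|z|),\qquad|g_k(z)-g_k(0)|\leq C\min(1,|z|/r_k).$$
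Choose unimodular numbers $\eta_k$ successively so that $\eta_kg_k(0)$ points opposite to $\sum_{j<k}\eta_jg_j(0)$. Then all these partial sums are bounded by $C$.

Let $g:=\sum_k\eta_kg_k$. The series converges locally uniformly on $\C_\infty\setminus\{0\}$. For $z\neq0$, let $n$ be the first index with $r_n\leq|z|$. Then
$$|g(z)|\leq\Big|\sum_{k<n}\eta_kg_k(0)\Big|+C\sum_{k<n}\frac{|z|}{r_k}+C+C\sum_{k>n}\frac{R_k}{|z|}\leq C .$$
Thus $g\in H^\infty_0$. On $V_k$ we have $\chi_k=1$ and $\chi_j=0$ for $j\neq k$, so $\dbar(g-\eta_kf_k)=0$ there. By Weyl's lemma and \eqref{loc}, $|\Lambda_{q_k}(g-\eta_kf_k)|\leq C$, and the lemma follows.
\end{proof}

To treat condition (iii) we use the following result. The complex case follows from the real one by taking real parts.

\begin{theorem}[Simons \cite{SIM}]\label{simons}
Let $X$ be a Banach space, and let $\mathcal F$ be a subset of the unit ball of $X^*$ such that for each $x\in X$ there is $f\in\mathcal F$ with $f(x)=\|x\|$. If $(x_k)$ is bounded in $X$ and $f(x_k)\to0$ for each $f\in\mathcal F$, then $x_k\to0$ weakly.
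\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{suff}, (iv) implies (i), and (i) trivially implies (ii). The space $H^\infty_0$ is weak-star closed in $L^\infty(\C\setminus E)$. It is therefore the dual of a quotient $X$ of $L^1(\C\setminus E)$. In particular the suprema in (iii) are attained, so (i) implies (iii).

Suppose that $s(E)=\infty$. With the notation of Lemma \ref{hump}, the functionals $x_k:=\Lambda_{q_k}/\|\Lambda_{q_k}\|$ are unit vectors of $X$, and $|x_k(g)|\to1$. If $\Cau_\mu\in H^\infty_0$ with $\mu$ supported on $E$, then \eqref{pair} gives
$$|x_k(\Cau_\mu)|\leq\|\mu\|/\|\Lambda_{q_k}\|\to0 .$$
Hence $\|g-\Cau_\mu\|_\infty\geq1$, and (ii) fails. If (iii) held, Theorem \ref{simons} would apply with $\mathcal F$ the set of Cauchy transforms in the unit ball, and would give $x_k(g)\to0$. So (iii) fails too.

Each of (ii) and (iii) thus implies that $s(E)<\infty$. Lemma \ref{structure} then gives (iv) with a rectifiable set $\Gamma$, and Lemma \ref{suff} gives \eqref{formula}.

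Finally, $M\leq C\ell(E)$ by Lemma \ref{suff}. Conversely, \eqref{pair} shows that $\|\Lambda_p\|\leq M$ whenever $|p|\leq1$ on $E$. By Lemma \ref{structure} and Theorem \ref{key}(a), we get $\ell(E)\leq2s(E)\leq CM$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Suppose that (i)--(iv) hold, and let $\Gamma$ be as in Lemma \ref{structure}. If $E$ is purely unrectifiable, then $\Hm(\Gamma)=0$, so $\gamma(E)=\gamma(\partial\Omega_0)=0$ by Theorem \ref{tolsa}(c). This proves (a).

For (b), let $K$ be a nondegenerate component of $\partial E$. If $x\in K$ and $r$ is small, then $K\cap\overline\D(x,r)$ contains a continuum of diameter at least $r$. Hence
$$r/4\leq\gamma(K\cap\overline\D(x,r))\leq C\Hm(\Gamma\cap\overline\D(x,r)).$$
A maximal family of disjoint disks of this kind has at most $C\Hm(\Gamma)/r$ members, and the doubled disks cover $K$. Therefore $\Hm(K)<\infty$. The converse is immediate from Theorem \ref{thmA}.
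\end{proof}

\begin{remark}
Finite Painlev\'e length is not necessary in Theorem \ref{thmHav}, even when no nonempty relatively open part of $E$ is removable. By \cite{MTV}, there is a Cantor set $Z$ with $\gamma(Z)=0$ and $\Hm(Z)=\infty$. Let $E$ be the union of $Z$ with disjoint segments in $\C\setminus Z$, of summable lengths, that accumulate exactly on $Z$. Then $\ell(E)<\infty$. However, each point of $Z$ is a component of $E$. A cycle surrounding $E$ in a small neighborhood therefore gives a cover of $Z$ by small sets whose diameters add up to at most the length of the cycle. So the Painlev\'e length of $E$ is infinite.
\end{remark}

\begin{remark}
Zhong \cite{ZHO} recently proved that $\gamma(E)=\gamma_c(E)$ if $E$ has $\sigma$-finite length and its rectifiable part has finite length. Such sets satisfy (iv), since purely unrectifiable sets of $\sigma$-finite length have zero capacity \cite{DAV,TOL2}. Theorem \ref{thmA} shows that for them the capacity is actually attained by a measure.
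\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{secB}

In this section, $f$ is the Ahlfors function for $E=\partial\Omega$, and $K$ is one of the continua $K_j$. Let $\phi$ be the conformal map of $\C_\infty\setminus K$ onto $\D$ with $\phi(\infty)=0$ and $\phi'(\infty)=\gamma(K)$, and write $\omega:=\omega_K$.

By Ahlfors' theorem \cite{AHL}, $f:\Omega\to\D$ is proper of degree $m$. The function $\Phi:=f\circ\phi^{-1}$ therefore extends by reflection across the unit circle $\T$, and restricts to a covering of $\T$ with nonvanishing derivative. The degrees of these $m$ coverings add up to $m$, so each of them is one. It follows that
\begin{equation}\label{bil}
f=\Phi\circ\phi\ \text{ on $\Omega$ near $K$, with $\Phi$ bi-Lipschitz in a neighborhood of }\T .
\end{equation}
When $m=1$, the map $\Phi$ is the identity.

The sufficiency of \eqref{crit} rests on an extension lemma. We use the facts that Lipschitz functions of $BV$ functions, and products of bounded $BV$ functions, are again in $BV$, with the usual estimates \cite[Chapter 3]{AFP}.

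\begin{lemma}\label{bv}
If $\rho(K)<\infty$, then $\phi$ extends to a function $F\in BV_{\rm loc}(\C)$ with $|F|=1$ almost everywhere on $K$, whose variation on some open disk containing $K$ is at most $C\rho(K)$.
\end{lemma}

\begin{proof}
Recall that $\gamma(K)$ is the logarithmic capacity of $K$ and $\omega$ is its equilibrium measure. The function
$$G(z):=\int\log|z-\zeta|\,d\omega(\zeta)-\log\gamma(K)$$
vanishes on $K$ and equals $-\log|\phi|$ elsewhere. By Jensen's inequality,
$$\rho(K)\geq\iint|\zeta-\zeta'|\,d\omega\,d\omega\geq\gamma(K)\geq\diam(K)/4 .$$

Choose $\zeta_0\in K$ with $\int d_K(\zeta_0,\cdot)\,d\omega\leq\rho(K)$. By the strong law of large numbers, there are points $\zeta_1,\zeta_2,\ldots\in K$ whose empirical measures converge weak-star to $\omega$ and for which the averages of $d_K(\zeta_0,\zeta_i)$ converge to this integral. Join $\zeta_0$ to $\zeta_i$ by a path in $K$ of length at most $d_K(\zeta_0,\zeta_i)+2^{-i}$, and let $\tau_i$ be the measure given by integration of $d\xi$ along this path. Almost everywhere,
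$$\operatorname{Re}\Cau_{\tau_i}(z)=\log|z-\zeta_i|-\log|z-\zeta_0| .$$
Let $\tau$ be a weak-star limit point of $(\tau_1+\dots+\tau_n)/n$. Then $\tau$ is supported on $K$ and $\|\tau\|\leq\rho(K)$. Passing to the limit in the sense of distributions, we obtain
$$\operatorname{Re}\Cau_\tau(z)=G(z)+\log\gamma(K)-\log|z-\zeta_0|\qquad\text{almost everywhere}.$$

Let $\Delta:=\D(\zeta_0,2\diam K)$ and $v:=\operatorname{Im}\Cau_\tau$. The functions $G$, $\log|z-\zeta_0|$ and $|z-\zeta_0|/(z-\zeta_0)$ have gradients of norm at most $C\diam K$ in $L^1(\Delta)$. Since $v$ is real and
$$i\,\dbar v=-\pi\tau-\dbar\operatorname{Re}\Cau_\tau ,$$
the gradient of $v$ is a measure of norm at most $C\rho(K)$ on $\Delta$. Put
$$F(z):=\frac{\gamma(K)}{z-\zeta_0}\,e^{-\Cau_\tau(z)}=e^{-G(z)}\,e^{-iv(z)}\,\frac{|z-\zeta_0|}{z-\zeta_0}.$$
Each of the three factors on the right is bounded by one and has variation at most $C\rho(K)$ on $\Delta$. So the same is true of $F$. Off $K$, the function $F$ is holomorphic, has the same modulus as $\phi$, and satisfies $F'(\infty)=\gamma(K)$. Hence $F=\phi$ there.
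\end{proof}

In the examples of \cite{SAM} and \cite{YOU}, a representing measure is computed from the jump of $f$ across a smooth curve. A general continuum need not contain any curve, so we measure jumps by means of the following lemma.

\begin{lemma}\label{test}
Let $\lambda\subseteq\D(a,10\varepsilon)$ be a Jordan arc of diameter at least $\varepsilon$. Then there is a complex measure $\nu_{\lambda,a}$ on $\lambda$ such that
$$\int d\nu_{\lambda,a}=\varepsilon,\qquad\int(z-a)\,d\nu_{\lambda,a}(z)=0,\qquad\|\nu_{\lambda,a}\|\leq C\varepsilon,$$
and whose Cauchy transform is bounded by $C$ off $\lambda$.
\end{lemma}

\begin{proof}
Take two points of $\lambda$ at distance at least $\varepsilon$, and through each of them a subarc of diameter $\varepsilon/4$. By Theorem \ref{tolsa}(a), these subarcs support positive measures $\nu_1,\nu_2$ of mass $\varepsilon$ whose Cauchy transforms are bounded by $C$ off $\lambda$. Their barycenters satisfy $|b_1-b_2|\geq\varepsilon/2$. The measure $\alpha\nu_1+(1-\alpha)\nu_2$, with $\alpha:=(a-b_2)/(b_1-b_2)$, has the required properties.
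\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that \eqref{crit} holds. By Lemma \ref{bv} and \eqref{bil}, the function $f|_\Omega$ has a bounded extension in $BV_{\rm loc}(\C)$, given by $\Phi\circ F$ near each $K$. The perimeter of $D_1\cup\dots\cup D_n$ is at most $C\Hm(\bigcup_i\partial D_i)$ \cite[Proposition 3.62]{AFP}. By lower semicontinuity, so is the perimeter of $\bigcup_iD_i$. Multiplying the extension by the characteristic function of $\C\setminus\bigcup_iD_i$, we obtain $\widetilde f\in BV_{\rm loc}(\C)$ equal to $f$ off $E$.

The measure $\mu:=-\dbar\widetilde f/\pi$ is supported on $E$, and $f=\Cau_\mu$ off $E$ as in Lemma \ref{suff}. If $m=1$, then $\|\mu\|$ is at most $C$ times the left side of \eqref{crit}.

Conversely, suppose that $f=\Cau_\mu$ off $E$. We fix $K$ and consider only the domains $D_i$ contained in it. These are the components of the interior of $K$. They are simply connected, so their boundaries are connected. In the rest of the proof, the constants may depend on the bi-Lipschitz constant in \eqref{bil}; they are absolute if $m=1$.

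\medskip
\noindent\textit{Step 1: a level curve.} Let $\varepsilon>0$ be small. For $r<1$, let $N$ be the closed Jordan region $K\cup\{|\phi|\geq r\}$, whose boundary is parametrized by
$$z(w):=\phi^{-1}(rw)\qquad(w\in\T).$$
We take $r>1-\varepsilon$ so close to one that:
\begin{itemize}
\item $N$ lies within distance $\varepsilon$ of $K$;
\item every point of $\partial K$ lies within distance $\varepsilon$ of $\partial N$;
\item $\partial N\subseteq\Omega$, and on $\partial N$ we have \eqref{bil} and $|f|\geq1/2$.
\end{itemize}
The second condition holds as soon as $N$ avoids a finite subset of $\C\setminus K$ that comes within $\varepsilon$ of every point of $\partial K$.

Call $D_i$ \textit{large} if it contains a disk of radius $3\varepsilon$. There are finitely many large domains, and every point of $N$ outside them lies within $4\varepsilon$ of $\partial N$.

Let $Q$ run over the closed squares of a grid of side $\varepsilon$, and let $a_Q$ be the center of $Q$. Let $\mathcal S$ be the family of squares that meet the boundary of a large domain, and put
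$$T_Q:=\{w\in\T:\dist(z(w),Q)\leq4\varepsilon\}.$$
The empty set is given diameter zero.

\medskip
\noindent\textit{Step 2: the sum of the jumps.} We claim that
\begin{equation}\label{jumps}
\varepsilon\sum_Q\diam T_Q+\varepsilon\,\#\mathcal S\leq C\|\mu\|+C\varepsilon .
\end{equation}
Suppose that to each square $Q$ in some family we assign two arcs $\lambda,\lambda'\subseteq\D(a_Q,10\varepsilon)\setminus E$ of diameter at least $\varepsilon$. The moments of order zero and one of $\nu_Q:=\nu_{\lambda,a_Q}-\nu_{\lambda',a_Q}$ vanish. Hence
$$|\Cau_{\nu_Q}(\xi)|\leq C\min(1,\varepsilon^3/|\xi-a_Q|^3)\qquad(\xi\in E),$$
and Fubini's theorem gives
\begin{equation}\label{sum}
\sum_Q\Big|\int f\,d\nu_Q\Big|=\sum_Q\Big|\int\Cau_{\nu_Q}\,d\mu\Big|\leq C\|\mu\| .
\end{equation}

Divide $\T$ into finitely many consecutive closed arcs $I$ with $\varepsilon\leq\diam z(I)\leq2\varepsilon$. By \eqref{bil}, the oscillation of $f$ on $z(I)$ is at most $C|I|$. If $T_Q\neq\emptyset$, choose $w,w'\in T_Q$ with $|w-w'|=\diam T_Q$, and arcs $I\ni w$ and $I'\ni w'$ of the division. With $\lambda:=z(I)$ and $\lambda':=z(I')$, we have
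$$\Big|\int f\,d\nu_Q\Big|\geq c\,\varepsilon\diam T_Q-C\varepsilon(|I|+|I'|).$$
Each arc is used by a bounded number of squares, and the lengths of the arcs add up to $2\pi$. So \eqref{sum} gives the required bound for the first term in \eqref{jumps}.

If $Q\in\mathcal S$, then $T_Q\neq\emptyset$. We keep $\lambda:=z(I)$, but take for $\lambda'$ an arc of diameter at least $\varepsilon$ in $D_i\cap\D(a_Q,10\varepsilon)$, where $D_i$ is a large domain whose boundary meets $Q$. Since $f=0$ on $\lambda'$,
$$\Big|\int f\,d\nu_Q\Big|\geq\varepsilon/2-C\varepsilon|I| .$$
A second application of \eqref{sum} completes the proof of \eqref{jumps}.

Any given $D_1,\dots,D_n$ are large once $\varepsilon$ is small enough, and their boundaries are then covered by the squares of $\mathcal S$. Letting $\varepsilon\to0$ in \eqref{jumps}, and then $n\to\infty$, we obtain $\Hm(\bigcup_i\partial D_i)\leq C\|\mu\|$.

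\medskip
\noindent\textit{Step 3: construction of paths.} Two distinct points $w,w'\in\T$ divide $\T$ into two closed arcs. Let $A_1,A_2\subseteq\partial N$ be their images, and let $\mathcal Q(w,w')$ be the family of squares $Q$ for which $T_Q$ meets both arcs. Put
$$X_k:=\{x\in N:\dist(x,A_k)=\dist(x,\partial N)\}\qquad(k=1,2).$$
These closed sets cover $N$. Each $X_k$ is connected, because it contains $A_k$ and the segment from any of its points to a nearest point of $A_k$. A closed disk is unicoherent, so $Z:=X_1\cap X_2$ is a continuum. It contains $z(w)$ and $z(w')$.

For each large domain $D_i$ that meets $Z$, we remove $D_i$ from $Z$ and add $\partial D_i$. The result $Z'$ is again a continuum in $N$ containing $z(w)$ and $z(w')$. Each point of $Z'$ either lies on the boundary of a large domain or is within $4\varepsilon$ of both $A_1$ and $A_2$. Thus every square that meets $Z'$ belongs to $\mathcal S\cup\mathcal Q(w,w')$. The union of these squares is connected. Therefore $z(w)$ and $z(w')$ are joined, within distance $3\varepsilon$ of $K$, by a path of length at most
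$$L_\varepsilon(w,w'):=2\varepsilon\big(\#\mathcal S+\#\mathcal Q(w,w')\big).$$

A nonempty set $T_Q$ lies in a closed arc of length at most $C\diam T_Q$, possibly the whole circle. If $Q\in\mathcal Q(w,w')$, then this arc contains $w$ or $w'$. Hence, by \eqref{jumps},
\begin{equation}\label{mean}
\iint L_\varepsilon(w,w')\,|dw|\,|dw'|\leq C\varepsilon\,\#\mathcal S+C\varepsilon\sum_Q\diam T_Q\leq C\|\mu\|+C\varepsilon .
\end{equation}

Now let $\varepsilon\to0$ along a sequence. For almost every $w$, the point $z(w)$ tends to the radial limit $\zeta(w)\in K$ of $\phi^{-1}$, and $\zeta$ carries normalized arc length on $\T$ to $\omega$. By the Arzel\`a--Ascoli theorem and the lower semicontinuity of length,
$$d_K(\zeta(w),\zeta(w'))\leq\liminf_{\varepsilon\to0}L_\varepsilon(w,w')$$
for almost every pair $(w,w')$. Fatou's lemma and \eqref{mean} give $\rho(K)\leq C\|\mu\|$. Adding the estimates for $K_1,\dots,K_m$, we obtain \eqref{crit}.
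\end{proof}

\begin{remark}
If $E$ is a Jordan arc and $E'_\zeta,E''_\zeta$ are the subarcs into which $\zeta$ divides it, then Fubini's theorem gives
$$\rho(E)=2\int_E\omega(E'_\zeta)\,\omega(E''_\zeta)\,d\Hm(\zeta),$$
both sides being infinite if some subarc avoiding the endpoints is not rectifiable. Consider the closure $E$ of the curve $\{x+ix\sin(1/x):0<x\leq1/\pi\}$. Its length element is at most $C\,dx/x$. By Beurling's estimate, the part to the left of $x$ has harmonic measure at most $C\sqrt x$. So $\rho(E)<\infty$, and the Ahlfors function is a Cauchy transform, although by Corollary \ref{corA} some functions in $H^\infty_0$ are not.

Adding the segment $[-i,i]$ gives the set considered in \cite{YOU}. It has two parts of positive harmonic measure that are not joined by any rectifiable path, so its mean inner distance is infinite.
\end{remark}

\begin{remark}
Theorem \ref{thmB} does not settle the second part of Question \ref{q} for all compact sets. It covers neither sets with interior nor infinitely connected domains, where \eqref{bil} is not available. In particular, we have not been able to decide whether the Ahlfors function of a purely unrectifiable set of zero area and positive capacity can be a Cauchy transform. Corollary \ref{corA} only shows that some extremal problem on such a set has no representable solution.
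\end{remark}

\end{document}
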